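\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Nonlinear maps preserving coincidences]{Banach--Stone theorems for nonlinear maps preserving coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be Hausdorff topological vector spaces. A map $T$ between function spaces, not assumed linear or continuous, \emph{preserves coincidences} if two functions agree somewhere exactly when their images do. We characterize such maps from $C(X,E)$ onto $C(Y,F)$ for arbitrary completely regular spaces $X$ and $Y$. For maps from $C^m(X,E)$ onto $C^n(Y,F)$, with $X$ and $Y$ open in Euclidean spaces, we show that $Tf(y)=\Phi(y,f(h(y)))$ for a homeomorphism $h$, that $m=n$ if $E$ and $F$ are locally convex, and that $h$ is a $C^m$-diffeomorphism if they are normed or Fr\'echet spaces. This extends theorems of Leung and Tang on linear maps preserving common zeros. We also answer two questions of those authors on nonlinear order isomorphisms from $C^m(X)$ onto $C^n(Y)$: necessarily $m=n$, and the associated homeomorphism is a $C^m$-diffeomorphism in finite dimensions, though not always in Hilbert space.
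\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Banach and Stone, the Banach space $C(X)$ remembers the compact Hausdorff space $X$, because every linear isometry of $C(X)$ onto $C(Y)$ is a weighted composition operator. Much weaker structures turn out to be just as rigid. Write $Z(f)$ for the set of zeros of $f$. Ercan and \"Onal \cite{EO} conjectured a Banach--Stone theorem for vector lattice isomorphisms $T:C(X,E)\to C(Y,F)$ such that
\begin{equation}
Z(f)\ne\emptyset\iff Z(Tf)\ne\emptyset. \tag{Z$_0$}
\end{equation}
It was proved in \cite{CCW,EO2,LT1}. Leung and Tang dispensed with the lattice structure, at the price of assuming, for all finite families, that
\begin{equation}
Z(f_1)\cap\dots\cap Z(f_k)\ne\emptyset\iff Z(Tf_1)\cap\dots\cap Z(Tf_k)\ne\emptyset. \tag{Z}
\end{equation}
To state their result, call $T$ a \emph{Banach--Stone map} if
\begin{equation}\label{BS}
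Tf(y)=\Phi(y,f(h(y)))\quad\text{for all $f$ and all $y\in Y$},
\end{equation}
where $h:Y\to X$ is a homeomorphism and each $\Phi(y,\cdot):E\to F$ is a bijection. Throughout, $E$ and $F$ are nonzero Hausdorff topological vector spaces, and complex spaces are regarded as real.

\begin{thm}[{\cite[Theorems 10 and 16]{LT1}}]\label{LT}
Let $T$ be a linear bijection satisfying \emph{(Z)}. If $T:C(X,E)\to C(Y,F)$ with $X,Y$ realcompact, then $T$ is a Banach--Stone map. The same is true if $T:C^m(X,E)\to C^n(Y,F)$ with $X\subseteq\R^p$ and $Y\subseteq\R^q$ open, and then $p=q$, $m=n$ and $h$ is a $C^m$-diffeomorphism.
\end{thm}

Dubarbie \cite{D} showed that $k=2$ suffices for metric $X,Y$ and normed $E,F$. Hosseini and Sady \cite{HS} treated nonlinear maps preserving common zeros of two differences of functions; see also Cordeiro \cite{C}. Li and Wong studied linear maps satisfying (Z$_0$), for scalar functions in \cite{LW2} and for functions with values in locally convex spaces in \cite{LW1}.

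In this paper we assume neither linearity nor continuity, and we test one pair of functions at a time. We say that $T$ \emph{preserves coincidences} if
\begin{equation}
Z(f-g)\ne\emptyset\iff Z(Tf-Tg)\ne\emptyset\qquad\text{for all }f,g. \tag{N}
\end{equation}
For linear $T$ this is (Z$_0$). Every Banach--Stone map satisfies (N). Let $\upsilon X$ denote the Hewitt realcompactification of $X$.

\begin{thm}\label{A}
Let $X$ and $Y$ be completely regular Hausdorff spaces. A surjection $T:C(X,E)\to C(Y,F)$ satisfies \emph{(N)} if and only if there is a homeomorphism $h:\upsilon Y\to\upsilon X$ such that
\begin{equation}\label{cl}
h\big(\overline{Z(Tf-Tg)}^{\,\upsilon Y}\big)=\overline{Z(f-g)}^{\,\upsilon X}\qquad\text{for all }f,g.
\end{equation}
If moreover $X$ and $Y$ are realcompact, or all their points are $G_\delta$, then $T$ is a Banach--Stone map.
\end{thm}

Our main result concerns differentiable functions. Let $m,n\in\{0,1,2,\dots,\infty\}$. We allow two settings.
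\begin{itemize}
\item[(D)] $X\subseteq\R^p$ and $Y\subseteq\R^q$ are open, $p,q\ge1$, and $E,F$ are arbitrary. As in \cite{LT1}, the classes $C^m$ are defined by continuity of partial derivatives.
\item[(B)] $X$ and $Y$ are open subsets of nonzero Banach spaces that admit a $C^m$, respectively $C^n$, bump function. The spaces $E,F$ are normed, and derivatives are Fr\'echet derivatives.
\end{itemize}

\begin{thm}\label{B}
In setting \emph{(D)} or \emph{(B)}, let $T:C^m(X,E)\to C^n(Y,F)$ be a surjection satisfying \emph{(N)}. Then $T$ is a Banach--Stone map, and $p=q$ in setting \emph{(D)}.
\begin{enumerate}
\item[(a)] If $E$ and $F$ have nonzero duals, in particular if they are locally convex, then $m=n$.
\item[(b)] Suppose that $E$ and $F$ both admit continuous norms, or that both are complete metrizable with nonzero duals, or that $T$ is linear. Then $m=n$ and $\vp\mapsto\vp\circ h$ maps $C^m(X)$ onto $C^m(Y)$. In setting \emph{(D)}, $h$ is therefore a $C^m$-diffeomorphism.
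\end{enumerate}
\end{thm}

The difficulty is that $\Phi$ need not be differentiable, or even continuous (Example \ref{disc}). It was already met in the study of order isomorphisms, that is, bijections such that $f\le g$ if and only if $Tf\le Tg$. Between spaces of differentiable functions these have the form (\ref{BS}) \cite{CC,LT2}. In the introduction of \cite{LT2}, Leung and Tang ask whether $h$ must be differentiable or $C^m$, noting that this was unknown even for $m=1$ and $X=Y=\R$. They also ask whether $m\neq n$ is possible. We answer both questions.

\begin{thm}\label{O}
Let $X,Y$ be as in \emph{(B)}, with $m,n\ge1$, and let $T:C^m(X)\to C^n(Y)$ be an order isomorphism with associated homeomorphism $h$. Then $m=n$, and $\vp\mapsto\vp\circ h$ maps $C^m(X)$ onto $C^m(Y)$. If $X$ is finite dimensional, then $h$ is a $C^m$-diffeomorphism.
\end{thm}

In Hilbert space, $h$ may fail to be $m$ times differentiable when $m<\infty$ (Example \ref{hilb}).

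In \S2 we construct $h$ by showing that $T$ is biseparating in the nonlinear sense of Feng and Leung \cite{FL}. Proposition \ref{local} is essentially theirs; we give a short proof that covers all our settings. Nonvanishing preservers on sets of continuous functions are also treated by disjointness methods in \cite{LT3,LT4}. We have not compared hypotheses with those two papers in detail, and we claim no priority for the last sentence of Theorem \ref{A}. That theorem is proved in \S3. Theorem \ref{B} is proved in \S4. There a category argument makes it possible to average $T$ over translations, after which the implicit function theorem applies. Smoothing by averaging is an old idea in the theory of transformation groups \cite{BM}. Order isomorphisms are the subject of \S5. In \S6 we prove a generic continuity result, and deduce that Banach spaces $E$ and $F$ must be linearly isomorphic when $m\ge2$ in setting (D).

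Two points are left open, both for nonlinear $T$ in setting (D). We do not know whether (a) holds for spaces with trivial dual, or whether (b) holds for all locally convex spaces. In the latter case we prove that $h$ is $C^N$ on a dense open set for each finite $N\le m$.

\section{Maps preserving coincidences}

We treat (D) and (B) together with the following setting.
\begin{itemize}
\item[(C)] $X$ and $Y$ are completely regular Hausdorff spaces, and the function spaces are $C(X,E)$ and $C(Y,F)$.
\end{itemize}
All spaces $X,Y$ are nonempty. Denote the two function spaces by $A(X,E)$ and $A(Y,F)$, and put $A(X)=A(X,\R)$. Vectors are identified with constant functions. Let $\widehat X=\upsilon X$ in setting (C) and $\widehat X=X$ otherwise, and similarly for $Y$.

In each setting, $A(X,E)$ is an $A(X)$-module that is closed under locally finite sums. The algebra $A(X)$ is closed under composition with smooth functions on $\R$, and its members extend continuously to $\widehat X$. Given a point of an open set $W\subseteq\widehat X$, there is a \emph{cutoff} $\chi\in A(X)$ with $0\le\chi\le1$ that equals $1$ near the point and vanishes off $W$.

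\begin{lem}\label{coord}
Let $0\ne e\in E$. There is a continuous function $\ell:E\to\R$ with $\ell(te)=t$ for all $t\in\R$. For each $f\in A(X,E)$ there is a positive $\psi\in A(X)$ such that $\psi(x)>|t|$ whenever $f(x)=te$.
\end{lem}

\begin{proof}
Choose a continuous $F$-seminorm that does not vanish at $e$, and factor out its kernel. In the resulting metrizable space, the image of $\R e$ is a closed copy of $\R$, so Tietze's theorem gives $\ell$. In setting (B) we may take $\ell$ linear. Put $\psi=1+(\ell\circ f)^2$ in settings (C) and (B). In setting (D), let $\psi$ be any smooth function greater than $|\ell\circ f|$.
\end{proof}

Write $\{f_1,f_2\}\equiv\{g_1,g_2\}$ if the sets $\{f_1(x),f_2(x)\}$ and $\{g_1(x),g_2(x)\}$ are equal for every $x$. Say that $k$ \emph{misses} $f$ if $Z(k-f)=\emptyset$.

\begin{prop}\label{pairs}
A surjection $T:A(X,E)\to A(Y,F)$ satisfying \emph{(N)} is a bijection, and
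\begin{equation}
\{f_1,f_2\}\equiv\{g_1,g_2\}\iff\{Tf_1,Tf_2\}\equiv\{Tg_1,Tg_2\}. \tag{P}
\end{equation}
\end{prop}

\begin{proof}
Let $x\in X$, and let $u\in E$ lie outside the segment $[f_1(x),f_2(x)]$. We construct a function $k$ with $k(x)=u$ that misses both $f_1$ and $f_2$. Put $e=u-f_1(x)$. The ray $u+[0,\infty)e$ contains neither $f_1(x)$ nor $f_2(x)$. By Lemma \ref{coord}, applied to $f_1-u$ and $f_2-u$, there is a positive $\psi\in A(X)$ such that $u+\psi e$ misses $f_1$ and $f_2$. Let $M=\psi(x)+1$. Let $U$ be an open neighborhood of $x$ on which $\psi<M$ and on which $f_1,f_2$ avoid the compact set $u+[0,M]e$. If $\chi$ is a cutoff at $x$ vanishing off $U$, then $k=u+(1-\chi)\psi e$ has the required properties.

Now suppose that the functions missing both $f_1$ and $f_2$ are exactly those missing both $g_1$ and $g_2$. By the construction, $g_i(x)\in[f_1(x),f_2(x)]$ and $f_i(x)\in[g_1(x),g_2(x)]$ for all $x$ and $i$. The two segments are thus equal, and so $\{f_1,f_2\}\equiv\{g_1,g_2\}$. The converse is trivial. The same description of $\equiv$ holds in $A(Y,F)$, so (P) follows from (N) and surjectivity. Taking $f_1=f_2$ and $g_1=g_2$ shows that $T$ is injective.
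\end{proof}

\begin{prop}\label{local}
Let $T:A(X,E)\to A(Y,F)$ be a bijection satisfying \emph{(P)}. There is a homeomorphism $h:\widehat Y\to\widehat X$ such that, for every open $U\subseteq\widehat X$,
\[
f=g\text{ on }U\cap X\iff Tf=Tg\text{ on }h^{-1}(U)\cap Y.
\]
\end{prop}

The proof uses two lemmas. Let $\coz a=\{a\ne0\}$, let $\supp a$ be its closure, and write $a\perp b$ if $\coz a\cap\coz b=\emptyset$.

\begin{lem}\label{disj}
$f-g\perp f'-g'$ if and only if $Tf-Tg\perp Tf'-Tg'$.
\end{lem}

\begin{proof}
Put $\Delta_ak=T(k+a)-Tk$. For fixed $k$, the map $a\mapsto\Delta_ak$ is a bijection that takes $0$ to $0$. If $a\perp b$, then $\{k,k+a+b\}\equiv\{k+a,k+b\}$. Hence $\{Tk,T(k+a+b)\}\equiv\{T(k+a),T(k+b)\}$. This observation, together with its counterpart for $T^{-1}$, gives
\begin{enumerate}
\item[(i)] $a\perp b$ if and only if $\Delta_ak\perp\Delta_bk$;
\item[(ii)] if $a\perp b$, then $\Delta_a(k+b)=\Delta_ak$.
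\end{enumerate}
The inclusion $\supp a\subseteq\supp b$ holds exactly when $d\perp b$ implies $d\perp a$. So (i) yields
\begin{enumerate}
\item[(iii)] $\supp a\subseteq\supp b$ if and only if $\supp\Delta_ak\subseteq\supp\Delta_bk$.
\end{enumerate}

By symmetry, it suffices to show that $a\perp b$ implies $\Delta_ak\perp\Delta_bk'$ for all $k,k'$. Suppose that $V=\coz\Delta_ak\cap\coz\Delta_bk'$ is nonempty. Choose $c\ne0$ with $\coz\Delta_ck\subseteq V$. By (iii), $\supp c\subseteq\supp a$, and so $c\perp b$. Take a cutoff $\chi$ that vanishes off $\coz c$ and equals $1$ on a nonempty open set $U$. Take $d\ne0$ with $\coz d\subseteq U$, and put $k''=k'+\chi(k-k')$. Then $k''-k\perp d$, $k''-k'\perp b$ and $d\perp b$. By (i) and (ii),
\[
\Delta_dk=\Delta_dk''\perp\Delta_bk''=\Delta_bk'.
\]
Thus $\Delta_dk$ vanishes on $\overline V$. But $\supp\Delta_dk\subseteq\supp\Delta_ck\subseteq\overline V$ by (iii). Hence $d=0$, a contradiction.
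\end{proof}

For open $U\subseteq X$, let $\theta(U)$ be the union of the sets $\coz(Tf-Tg)$ over all pairs with $\coz(f-g)\subseteq U$. The set $\theta(U)$ is open, increases with $U$, and is nonempty if $U$ is. Define $\theta'(V)$ for open $V\subseteq Y$ in the same way, using $T^{-1}$. Since $U$ is a union of sets $\coz(f-g)$, Lemma \ref{disj} shows that
\begin{equation}\label{theta}
f=g\text{ on }U\iff Tf=Tg\text{ on }\theta(U),
\end{equation}
and likewise for $\theta'$. It also shows that $\theta(U)$ meets $V$ if and only if $U$ meets $\theta'(V)$. In that case we call $U$ and $V$ \emph{linked}. We apply these notions to open subsets of $\widehat X$ and $\widehat Y$ by taking traces on $X$ and $Y$.

\begin{lem}\label{discrete}
Let $(\chi_j)$ be a finite or infinite sequence in $A(Y)$ whose cozero sets are pairwise disjoint and form a locally finite family. Let $V_j$ be open sets with $\chi_j=1$ on $V_j$. Then every point of $\widehat X$ has a neighborhood that is linked to at most one $V_j$.
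\end{lem}

\begin{proof}
Take $e$ and $\ell$ as in Lemma \ref{coord}, and let $f=T^{-1}\big(\sum_j\chi_jT(je)\big)$. Then $f=je$ on $\theta'(V_j)$. The function $\ell\circ f$ extends continuously to $\widehat X$. A neighborhood on which its oscillation is less than $1$ meets at most one $\theta'(V_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
For $\xi\in\widehat X$ and $\zeta\in\widehat Y$, write $\xi\sim\zeta$ if every neighborhood of $\xi$ is linked to every neighborhood of $\zeta$. We first show that each $\xi$ is related to some $\zeta$.

In setting (C), as $U$ runs over the open neighborhoods of $\xi$, the sets $\theta(U)$ form a filter base. It has a cluster point $\zeta\in\beta Y$. Suppose that $\zeta\notin\upsilon Y$. Then some nonnegative $\psi\in C(Y)$ tends to $\infty$ at $\zeta$. So every $U$ is linked to infinitely many of the sets $V_j=\{|\psi-j|<1\}$, $j\ge0$. Let $\chi_j=\eta(\psi-j)$, where $\eta$ is continuous, equals $1$ on $[-1,1]$ and vanishes off $(-\frac32,\frac32)$. Lemma \ref{discrete}, applied to each residue class of $j$ modulo $3$, gives a $U$ that is linked to at most three $V_j$. This contradiction shows that $\zeta\in\upsilon Y$, and then $\xi\sim\zeta$.

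In settings (D) and (B), choose a decreasing open base $(U_j)$ at $\xi$ and distinct points $y_j\in\theta(U_j)$. If $(y_j)$ has a cluster point $\zeta\in Y$, then $\xi\sim\zeta$. If not, the $y_j$ are the centers of a locally finite family of disjoint balls. Cutoffs in these balls contradict Lemma \ref{discrete}.

Next let $\xi\sim\zeta$, and let $\chi$ be a cutoff at $\zeta$ that vanishes off a given neighborhood $W$ of $\zeta$. Lemma \ref{discrete} applies to $V_1=\{\chi>\frac34\}$ and $V_2=\{\chi<\frac14\}$, with $\chi_1,\chi_2$ suitable smooth functions of $\chi$. So some open neighborhood $U$ of $\xi$ is not linked to $V_2$. If $\xi'\in U$ and $\xi'\sim\zeta'$, then $\zeta'\notin V_2$, and hence $\zeta'\in W$. Thus $\zeta$ is uniquely determined by $\xi$ and depends continuously on it. By symmetry, $\sim$ defines a homeomorphism $h:\widehat Y\to\widehat X$.

Finally, if $y\in h^{-1}(U)\cap Y$, then $y$ lies in the closure of $\theta(U)$. By (\ref{theta}), $f=g$ on $U\cap X$ implies $Tf(y)=Tg(y)$. The converse is symmetric.
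\end{proof}

\begin{prop}\label{point}
Let $T$ be a surjection satisfying \emph{(N)}, and let $y\in Y$. If $h(y)$ lies in the closure of $Z(f-g)$ in $\widehat X$, then $Tf(y)=Tg(y)$.
\end{prop}

\begin{proof}
Let $w=Tg-Tf$ and suppose that $v=w(y)\ne0$. Choose a balanced open neighborhood $O$ of $0$ in $F$ with $v\notin O$. Choose a cutoff $\chi$ at $y$ that vanishes wherever $w-v\notin O$. Then $w'=v+\chi(w-v)$ has no zero, so $k=T^{-1}(Tf+w')$ misses $f$. Since $Tk=Tg$ near $y$, we have $k=g$ on the trace of a neighborhood of $h(y)$. That neighborhood cannot meet $Z(f-g)$.
\end{proof}

\begin{cor}\label{form}
If $T$ is a surjection satisfying \emph{(N)} and $h(Y)=X$, then $T$ is a Banach--Stone map.
\end{cor}

\begin{proof}
By Proposition \ref{point}, applied to $T$ and $T^{-1}$, we have $f(h(y))=g(h(y))$ if and only if $Tf(y)=Tg(y)$. Put $\Phi(y,u)=(Tu)(y)$. Then (\ref{BS}) holds and $\Phi(y,\cdot)$ is injective. It is onto because the range of $T$ contains the constants.
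\end{proof}

\section{Spaces of continuous functions}

We use the standard fact \cite[8.8]{GJ} that
\begin{equation}\label{ups}
Z(\psi^\upsilon)=\overline{Z(\psi)}^{\,\upsilon X}\qquad(\psi\in C(X)),
\end{equation}
where $\psi^\upsilon$ is the continuous extension of $\psi$ to $\upsilon X$.

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (\ref{cl}) implies (N). Assume (N), and take $h$ from Proposition \ref{local}. Let $x\in Z(f-g)$ and let $W$ be a neighborhood of $x$ in $\upsilon X$. By symmetry, (\ref{cl}) will follow once we find $y\in Z(Tf-Tg)$ with $h(y)\in W$.

Take $e$ and $\ell$ as in Lemma \ref{coord}, and a cutoff $\chi$ at $x$ that vanishes off $W$. Put
\[
\psi=1-\chi+2\,|\ell\circ(g-f)|,\qquad k=g+\psi e.
\]
Since $k(x)=f(x)$, there is $y\in Y$ with $Tk(y)=Tf(y)$. Let $c=\psi^\upsilon(h(y))$.

Suppose that $c>0$. Put $\psi'=\max(\psi,c/2)$ and $k'=g+\psi'e$. At a point where $k'=f$ we would have $0<\psi'=|\ell\circ(g-f)|\le\psi'/2$. So $k'$ misses $f$. However, $k'=k$ near $h(y)$, and hence $Tk'(y)=Tk(y)=Tf(y)$. This contradicts (N).

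Therefore $c=0$, and so $h(y)\in W$. By (\ref{ups}), $h(y)$ lies in the closure of $Z(\psi)=Z(k-g)$. Proposition \ref{point} now gives $Tg(y)=Tk(y)=Tf(y)$, as required.

If $X$ and $Y$ are realcompact, then $h(Y)=X$. If $y$ is a $G_\delta$ point of $Y$, then $\{y\}$ is a zero set of $Y$, and hence of $\upsilon Y$ by (\ref{ups}). So $\{h(y)\}$ is a zero set of $\upsilon X$, and (\ref{ups}) forces $h(y)\in X$. Thus $h(Y)=X$ also when all points of $X$ and $Y$ are $G_\delta$. Corollary \ref{form} finishes the proof.
\end{proof}

If $T$ is linear, then so is every $\Phi(y,\cdot)$. Hence (Z) can be replaced by (Z$_0$) in the first part of Theorem \ref{LT}.

The realcompactifications cannot be avoided in Theorem \ref{A}, since $\psi\mapsto\psi^\upsilon$ satisfies (N). Nor does one implication in (N) suffice. The linear bijection $f\mapsto f+\int_0^1f$ of $C[0,1]$ takes functions without zeros to functions without zeros, but neither it nor its inverse is a Banach--Stone map.

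\section{Spaces of differentiable functions}

In this section $T$ is as in Theorem \ref{B}. By Corollary \ref{form}, it has the form (\ref{BS}). Until the proof of Theorem \ref{B}, assume that $n\ge1$, and fix the following data:
\begin{itemize}
\item an integer $N$ with $1\le N\le n$;
\item a continuous linear map $\pi$ from $F$ into a Banach space;
\item a metrizable linear subspace $V$ of $E$ (in practice a line or $E$ itself).
\end{itemize}
Put $\Psi=\pi\circ\Phi$ and $Sf=\pi\circ Tf$. Each $Sf$ is of class $C^N$ in the Fr\'echet sense. For an open ball $B\subseteq Y$, write
\[
\|g\|_B=\max_{0\le j\le N}\ \sup_{y\in B}\|D^jg(y)\|.
\]
The first lemma makes up for the lack of continuity of $T$.

\begin{lem}\label{limit}
Let $f,f_1,f_2,\ldots\in C^m(X,E)$. Suppose that for each $x$ the vectors $f_k(x)-f(x)$ lie in $V$ and tend to $0$, and that $\|Sf_k\|_B\le M$ for all $k$. Then $Sf_k\to Sf$ pointwise on $B$, and $\|Sf\|_B\le M$.
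\end{lem}

\begin{proof}
For $\ep>0$, let $Y_\ep$ be the set of $y\in Y$ for which there are $w\in V$ arbitrarily close to $0$ with
\begin{equation}\label{jump}
\|\Psi(y,f(h(y))+w)-\Psi(y,f(h(y)))\|>\ep.
\end{equation}
We claim that $Y_\ep$ is nowhere dense. Otherwise $h(Y_\ep)$ is dense in a neighborhood of some $x\in X$. Fix a nonzero continuous linear functional $\lambda$ on the ambient space of $X$. We can choose $y_j\in Y_\ep$ with $h(y_j)\to x$ such that the numbers $r_j=\lambda(h(y_j)-x)$ satisfy $0<3r_{j+1}<r_j<1$. Choose $w_j\in V$ satisfying (\ref{jump}) at $y_j$, and so small that $r_j^{-j}w_j\to0$. Let $\eta\in C^\infty(\R)$ be supported in $(-\frac12,\frac12)$ with $\eta(0)=1$, and put
\[
c(s)=\sum_j\eta(s/r_j-1)\,w_j.
\]
The summands have disjoint supports, and $c$ is smooth off $0$. On the $j$th support, for $j>i$, the vector $c^{(i)}(s)/s$ equals $r_j^{-j}w_j$ times a scalar of modulus at most $2\|\eta^{(i)}\|_\infty$. Hence $c^{(i)}(s)/s\to0$ as $s\to0$ for every $i$, and $c$ is smooth on $\R$. So $\tilde f=f+c(\lambda(\cdot-x))$ belongs to $C^m(X,E)$. The continuous function $S\tilde f-Sf$ vanishes at $h^{-1}(x)=\lim y_j$, but has norm greater than $\ep$ at every $y_j$. This proves the claim.

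For $y\in B\setminus Y_\ep$ we have $\limsup_k\|Sf_k(y)-Sf(y)\|\le\ep$. Such points are dense in $B$, the $Sf_k$ are $M$-Lipschitz on $B$, and $Sf$ is continuous. So the inequality holds on all of $B$, and pointwise convergence follows. Finally, on a ball, $\|D^jg\|\le M$ holds exactly when all $j$th order differences of $g$ with steps $v_1,\dots,v_j$ have norm at most $M\|v_1\|\cdots\|v_j\|$. This condition passes to pointwise limits.
\end{proof}

\begin{lem}\label{baire}
Suppose that $V$ is complete. Let $y_0\in Y$ and $\vp\in C^m(X)$, and let $O\subseteq V$ be open and nonempty. There are a constant $M$, a ball $B$ centered at $y_0$, and nonempty open sets $O_1\subseteq O$ and $O_2\subseteq V$ such that
\[
\|Su\|_B\le M\quad\text{and}\quad\|S(u+\vp e)\|_B\le M\qquad(u\in O_1,\ e\in O_2).
\]
\end{lem}

\begin{proof}
For large integers $M$, let $A_M$ be the set of pairs $(u,e)\in V\times V$ that satisfy both inequalities with $B=B(y_0,1/M)$. These sets cover $V\times V$, and they are closed by Lemma \ref{limit}. Apply Baire's theorem in $O\times V$.
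\end{proof}

The next lemma is the averaging step.

\begin{lem}\label{average}
Let $u,e\in E$, let $I$ be an open interval, let $B\subseteq Y$ be a ball containing $y_0$, and let $\vp\in C^m(X)$ vanish at $h(y_0)$. Suppose that $\|S(u+te)\|_B$ and $\|S(u+te+\vp e)\|_B$ are bounded for $t\in I$. If $t\mapsto\Psi(y_0,u+te)$ is not constant on $I$, then $\vp\circ h$ is $C^N$ near $y_0$.
\end{lem}

\begin{proof}
By Lemma \ref{limit}, with $\R e$ in place of $V$, both $S(u+te)(y)$ and $S(u+te+\vp e)(y)$ are continuous in $t\in I$ for each $y\in B$. Choose a continuous linear functional $\ell$ such that $\gamma(y,t)=\ell\Psi(y,u+te)$ is not constant in $t\in I$ when $y=y_0$. Then there is $\rho\in C_c^\infty(I)$ with $\int\gamma(y_0,t)\rho'(t)\,dt\ne0$. For $y\in B$ and small real $a$, put
\[
G(y,a)=\int_I\gamma(y,t)\,\rho(t-a)\,dt,\qquad
H(y)=\int_I\gamma\big(y,t+\vp(h(y))\big)\,\rho(t)\,dt.
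\]
For fixed $t$, the integrands are $C^N$ in $(y,a)$ and in $y$, respectively. Their derivatives are bounded uniformly in $t$. So $G$ and $H$ are $C^N$ by dominated convergence. (This remains valid in infinite dimensions. Derivatives evaluated at fixed vectors are limits of difference quotients, and hence measurable in $t$. Fr\'echet differentiability and continuity of derivatives can be tested along sequences of points and unit vectors.)

A change of variable gives
\[
G\big(y,\vp(h(y))\big)=H(y)\quad\text{near }y_0,
\]
and $\partial_aG(y_0,0)\ne0$ by the choice of $\rho$. By the implicit function theorem, the equation $G(y,a)=H(y)$ has a unique solution $a(y)$ near $(y_0,0)$, and this solution is $C^N$. The continuous function $\vp\circ h$ agrees with it near $y_0$.
\end{proof}

\begin{prop}\label{every}
Suppose that $F$ admits a continuous norm, or that $E$ is complete metrizable and $F$ has nonzero dual. Then $\vp\circ h\in C^n(Y)$ for every $\vp\in C^m(X)$.
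\end{prop}

\begin{proof}
Suppose that, for some $N$, the function $\vp\circ h$ is not $C^N$ on any neighborhood of $y_0$. We may assume that $\vp(h(y_0))=0$. In the first case, let $V$ be a line and let $\pi$ be the inclusion of $F$ into its completion for the given norm. In the second case, let $V=E$ and let $\pi:F\to\R$ be a nonzero functional. Take $B,O_1,O_2$ from Lemma \ref{baire}.

By Lemma \ref{average}, $\Psi(y_0,\cdot)$ is constant on every segment in $O_1$ that has a direction vector in $O_2$. Fix $u\in O_1$, $e\in O_2$ and $\delta>0$ with $[u,u+\delta e]\subseteq O_1$. For all $w\in V$ close to $0$, the segments from $u$ and from $u+w$ to $u+\delta e+w$ are of this kind. Hence, after shrinking $O_1$, we may assume that $\Psi(y_0,\cdot)$ is constant on $O_1$. In the first case this is impossible, because $\Psi(y_0,\cdot)$ is injective.

In the second case, fix a vector $z$ and a continuous linear functional $\mu$ on the ambient space of $Y$ with $\mu(z)=1$. For large $j$, put $y_j=y_0+z/j$ and
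\[
Q_j(u)=j\big(\Psi(y_j,u)-\Psi(y_0,u)\big).
\]
The $Q_j$ are continuous on $O_1$ by Lemma \ref{limit}. They converge pointwise because each $Su$ is differentiable. By Baire's theorem there are $J$ and a nonempty open $O'\subseteq O_1$ on which $|Q_j-Q_J|\le\frac14$ for all $j\ge J$. Shrink $O'$ so that $Q_J$ has oscillation at most $\frac14$ there. Then every $Q_j$ with $j\ge J$ has oscillation at most $\frac34$ on $O'$.

Take $u\in O'$ and $v\in F$ with $\pi v=1$, and let $k=T^{-1}\big(Tu+\mu(\cdot-y_0)v\big)$. Then $k(h(y_0))=u$, so $u_j=k(h(y_j))$ lies in $O'$ for large $j$. But $\Psi(y_j,u_j)=\Psi(y_j,u)+1/j$. Thus $Q_j(u_j)-Q_j(u)=1$ for large $j$, a contradiction.
\end{proof}

A single functional on $F$ is enough for a slightly weaker conclusion.

\begin{prop}\label{dense}
In setting \emph{(D)}, suppose that $F$ has nonzero dual. For every $\vp\in C^m(X)$, the function $\vp\circ h$ is $C^N$ on a dense open subset of $Y$.
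\end{prop}

\begin{proof}
Let $\pi:F\to\R$ be a nonzero functional, and let $B_1$ be a ball with compact closure in $Y$. We must find a point of $B_1$ near which $\vp\circ h$ is $C^N$. Each $\Psi(y,\cdot)$ maps onto $\R$. So there are $u,e\in E$ such that $S(u+te)|_{B_1}$ is not independent of $t\in\R$. Let $V=\R e$.

\medskip
\noindent\textbf{Claim.} Let $B\subseteq B_1$ be a ball, let $\vp_1\in C^m(X)$, and put $g_t=S(u+te+\vp_1e)|_B$. If $t\mapsto g_t$ is not constant on an open interval $J$, then there is an open interval $I\subseteq J$ on which it is not constant and on which $\|g_t\|_B$ is bounded.

\medskip
Let $C$ be the set of points of $J$ at which $t\mapsto g_t$ is not locally constant. It is nonempty and closed in $J$. The sets $A_M=\{t:\|g_t\|_B\le M\}$ are closed by Lemma \ref{limit}, and they cover $\R$. By Baire's theorem in $C$, there are $M$ and an open interval $I\subseteq J$ with $\emptyset\ne C\cap I\subseteq A_M$. Given $t\in I\setminus C$, choose $t'\in C\cap I$ with no point of $C$ strictly between $t$ and $t'$. Then $g_s=g_t$ for all $s$ strictly between them. Lemma \ref{limit} gives $g_t=g_{t'}$, so $t\in A_M$. Hence $I\subseteq A_M$. As $I$ meets $C$, the claim is proved.

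Apply the claim with $B=B_1$ and $\vp_1=0$. We obtain an interval $I_1$ on which $\|S(u+te)\|_{B_1}$ is bounded, and a point $y_1\in B_1$ such that $\Psi(y_1,u+te)$ is not constant on $I_1$. It is then not constant on some bounded open interval $J$ whose closure lies in $I_1$. Now put $\vp_1=\vp-\vp(h(y_1))$, and choose a ball $B\subseteq B_1$ about $y_1$ such that $J+\vp_1(h(y))\subseteq I_1$ for all $y\in B$.

A second application of the claim gives an interval $I_2\subseteq J$ and a point $y_0\in B$ with the following properties. The norms $\|S(u+te+\vp_1e)\|_B$ are bounded for $t\in I_2$. With $b=\vp_1(h(y_0))$, the function $\Psi(y_0,u+(t+b)e)$ is not constant on $I_2$. Since $I_2+b\subseteq I_1$, Lemma \ref{average} applies to the interval $I_2+b$ and the function $\vp_1-b$. Thus $\vp\circ h$ is $C^N$ near $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The representation is Corollary \ref{form}. In setting (D), invariance of domain gives $p=q$.

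Under the hypotheses of (b), we have $\vp\circ h\in C^n(Y)$ for all $\vp\in C^m(X)$. This is trivial if $n=0$. Otherwise it follows from Proposition \ref{every}, unless we are in setting (D) and assume only that $T$ is linear. In that case $T(\vp e)=(\vp\circ h)\,Te$, and $Te$ has no zero if $e\ne0$. We then use \cite[Lemma 15]{LT1}: a real function on $Y$ is $C^n$ if its product with some nowhere zero member of $C^n(Y,F)$ is $C^n$. By symmetry, $\psi\circ h^{-1}\in C^m(X)$ for all $\psi\in C^n(Y)$. In setting (D), we apply these two facts to the coordinate functions to see that $h$ is $C^n$ and $h^{-1}$ is $C^m$.

It remains to show that $m=n$ in both (a) and (b). By the previous paragraph or by Proposition \ref{dense}, in either case $\vp\circ h$ is $C^N$ on a dense open set whenever $\vp\in C^m(X)$ and $N\le n$ is finite. The same holds with the roles of $X$ and $Y$ exchanged. Suppose that $m<n$. Let $\mu$ be a nonzero continuous linear functional on the ambient space of $Y$. Then $\mu\circ h^{-1}$ is $C^m$ on a nonempty open set $U$. Choose $\kappa\in C^m(\R)$ that is $C^{m+1}$ on no interval, and a cutoff $\chi$ with $\supp\chi\subseteq U$. The function $\vp=\chi\cdot(\kappa\circ\mu\circ h^{-1})$ belongs to $C^m(X)$. But $\vp\circ h=\kappa\circ\mu$ on a nonempty open set, and there it is nowhere $C^{m+1}$. This contradiction shows that $m\ge n$. By symmetry, $m=n$.
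\end{proof}

\section{Order isomorphisms}

\begin{proof}[Proof of Theorem \ref{O}]
By Theorem \ref{B}, it is enough to show that $T$ satisfies (N). This follows from the representation in \cite{LT2}, but it can also be read off from \S2.

Let $c>\max(f_1(x),f_2(x))$, and let $\chi$ be a cutoff at $x$ that vanishes off $\{f_1<c\}\cap\{f_2<c\}$. The function
\[
c+(1-\chi)\big(1+(f_1-c)^2+(f_2-c)^2\big)
\]
dominates $f_1$ and $f_2$ and equals $c$ at $x$. So $\max(f_1,f_2)$ is the pointwise infimum of the common upper bounds of $f_1,f_2$ in $C^m(X)$. A similar statement holds for the minimum. Hence $\{f_1,f_2\}\equiv\{g_1,g_2\}$ if and only if the two pairs have the same upper bounds and the same lower bounds. Therefore $T$ satisfies (P), and Proposition \ref{local} provides $h$.

If $f\le g$ near $h(y)$, then $Tf\le Tg$ near $y$. Indeed, for a suitable cutoff $\chi$, the function $g+\chi(f-g)$ is at most $g$ everywhere and equals $f$ near $h(y)$.

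Now let $f(x)=g(x)$, where $x=h(y)$. Choose a continuous affine function $k$ with $k(x)=f(x)$ whose derivative differs from both $Df(x)$ and $Dg(x)$. Then $k-f$ takes both strict signs in every neighborhood of $x$. So $Tk-Tf$ takes nonnegative and nonpositive values in every neighborhood of $y$, and $Tk(y)=Tf(y)$. In the same way $Tk(y)=Tg(y)$. Thus $Tf(y)=Tg(y)$, and (N) follows by symmetry.
\end{proof}

In Theorem \ref{O}, the composition of $h$ with every continuous linear functional is $C^m$, and the same holds for $h^{-1}$. Such weakly $C^m$ maps between Banach spaces are $C^{m-1}$ \cite{GL}. In particular, $h$ is always a $C^\infty$-diffeomorphism when $m=\infty$. For finite $m$, the loss of one derivative can occur. The reason, as in \cite{GL}, is that weakly $C^m$ maps can act on $C^m$ functions by composition.

\begin{ex}\label{hilb}
Let $1\le m<\infty$ and $X=\R\times\ell^2$. There is a homeomorphism $h$ of $X$, not $m$ times differentiable, such that $f\mapsto f\circ h$ is an order automorphism of $C^m(X)$.
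\end{ex}

\begin{proof}
Let $(e_j)$ be the unit vector basis of $\ell^2$, and let $r_j=4^{-j}$. Take $\eta\in C^\infty(\R)$ supported in $(-\frac12,\frac12)$ with $\eta^{(m-1)}(0)=1$. Put
\[
c(t)=\sum_jr_j^m\,\eta(t/r_j-1)\,e_j,\qquad h(t,x)=(t,x+c(t)).
\]
Then $c$ is $C^{m-1}$ on $\R$ and smooth off $0$. Since $c^{(m-1)}(0)=0$ and $c^{(m-1)}(r_j)/r_j=e_j$, it is not $m$ times differentiable at $0$. However, $c^{(m)}(t)$ is bounded and tends weakly to $0$ as $t\to0$.

Let $f\in C^m(X)$. Off the hyperplane $t=0$, the only term of $D^m(f\circ h)$ that involves $c^{(m)}$ has coefficient $D_xf(h(t,x))\,c^{(m)}(t)$. This tends to $0$ as $(t,x)\to(0,x_0)$, because $D_xf$ is norm continuous. So the continuous map $D^{m-1}(f\circ h)$ is $C^1$ off a hyperplane, and its derivative extends continuously to $X$. By the mean value inequality, $f\circ h\in C^m(X)$. The same argument applies to $h^{-1}(t,x)=(t,x-c(t))$.
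\end{proof}

\section{Automatic continuity}

For linear $T$ and Fr\'echet spaces $E,F$, the map $\Phi$ in setting (D) is continuous when $m\ge1$ \cite[Theorem 23]{LT1}. Without linearity, continuity survives on a large set, and this is enough to recover the range space.

\begin{thm}\label{auto}
In setting \emph{(D)}, let $E$ and $F$ be Banach spaces, let $m\ge1$, and let $T$ be a surjection satisfying \emph{(N)}. For each $y_0\in Y$ there is a dense open set of $u_0\in E$ such that $\Phi$ is continuous near $(y_0,u_0)$. If $m\ge2$, then $E$ and $F$ are linearly isomorphic.
\end{thm}

\begin{proof}
By Theorem \ref{B}, we may compose with a diffeomorphism and assume that $X=Y$, that $h$ is the identity and that $y_0=0$. Apply Lemma \ref{baire} with $V=E$, with $\pi$ the identity, with $N=\min(m,2)$, and with $\vp$ the first coordinate function. On $B\times O_1$, the map $\Phi$ is $M$-Lipschitz in $y$, and it is continuous in $u$ by Lemma \ref{limit}. So it is continuous there. Since $O_1$ can be found inside any nonempty open set, the first assertion follows.

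Let $m\ge2$, and put $\Theta(s,u)=\Phi((s,0,\dots,0),u)$. For $u\in O_1$ and $e\in O_2$, the map $s\mapsto\Theta(s,u+se)$ has second derivative bounded by $M$ on a fixed interval about $0$. Fix $u_0\in O_1$ and $e_0\in O_2$, and let $z=(1,e_0)$. There are then a ball $W$ about $(0,u_0)$ in $\R\times E$ and an $\ep>0$ such that $\Theta$ is continuous on $W$ and, for $\|w\|\le\ep$, its second derivative $\partial_{z+w}^2\Theta$ along lines is bounded by $4M$ on $W$.

Let $\ell\in F^*$ have norm one. Restrict $\ell\circ\Theta$ to the intersection of $W$ with any finite dimensional affine subspace parallel to $z$. In the sense of distributions,
\[
2\,\partial_w^2=\partial_{z+w}^2+\partial_{z-w}^2-2\,\partial_z^2.
\]
By homogeneity and polarization, $|\partial_w\partial_{w'}(\ell\circ\Theta)|\le K\|w\|\|w'\|$, where $K$ depends neither on $\ell$ nor on the subspace. So each such restriction is $C^1$ with $K$-Lipschitz derivative. It follows that the difference quotients of $\Theta$ are Cauchy in norm. Their limits at $\omega\in W$ define a linear map $L_\omega$ with
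\[
\|\Theta(\omega+w)-\Theta(\omega)-L_\omega w\|\le K\|w\|^2.
\]
Each $L_\omega$ is bounded because $\Theta$ is continuous, and $\|L_\omega-L_{\omega'}\|\le K\|\omega-\omega'\|$. Thus $\Theta$ is $C^1$ on $W$.

Let $\sigma=\Theta(0,\cdot)$ and $L=D\sigma(u_0)$. Given $v\in F$, put $f=T^{-1}(Tu_0+\vp v)$. Then $f(0)=u_0$, and the chain rule gives
\[
v=\partial_1(Tf)(0)-\partial_1(Tu_0)(0)=L\,\partial_1f(0).
\]
So $L$ is onto. We now use the Lyusternik--Graves theorem \cite[Chapter 5]{DR}. It states that a $C^1$ map $\sigma$ between Banach spaces with surjective derivative at $u_0$ satisfies
\[
\operatorname{dist}\big(u,\sigma^{-1}(\sigma(u_0))\big)\le K'\|\sigma(u)-\sigma(u_0)\|
\]
for some $K'$ and all $u$ near $u_0$. Our $\sigma$ is injective, so the left side equals $\|u-u_0\|$. Hence $L$ is bounded below, and it is an isomorphism of $E$ onto $F$.
\end{proof}

The last assertion fails for $m=0$, since any homeomorphism of $E$ onto $F$ induces a Banach--Stone map. The first assertion cannot be improved to continuity everywhere. The following example uses the known phenomenon that a discontinuous function can generate a superposition operator on $C^1$; see \cite{AZ}.

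\begin{ex}\label{disc}
For $1\le m\le\infty$ there is a Banach--Stone map of $C^m(\R,\R^2)$ onto itself for which $\Phi(0,\cdot)$ is discontinuous.
\end{ex}

\begin{proof}
Take $\eta\in C^\infty(\R)$ supported in $(-1,1)$ with $\eta(0)=1$. Put $\beta(x,t)=\eta(x/t^2)$ for $t\ne0$, and $\beta(x,0)=0$. Then $\beta$ is smooth away from $(0,0)$. If $\vp\in C^m(\R)$ and $\vp(0)=0$, then $\vp(x)^2<|x|$ for small $x\ne0$, so $\beta(x,\vp(x))$ vanishes near $0$. Hence $\beta(\cdot,\vp(\cdot))\in C^m(\R)$ for every $\vp\in C^m(\R)$. The map
\[
\Phi(x,(t,s))=(t,\,s+\beta(x,t))
\]
therefore induces a bijection of $C^m(\R,\R^2)$, whose inverse is obtained by changing the sign of $\beta$. We have $\Phi(0,(t,0))=(t,1)$ for $t\ne0$, whereas $\Phi(0,(0,0))=(0,0)$.
\end{proof}

\end{document}
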